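\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Local times for stochastic heat and Volterra equations without regularity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the solution of a system of $d$ stochastic heat equations, or of a fractional Volterra equation, has a local time if its coefficients are only predictable and square integrable. For the heat equation with space-time white noise, the occupation measure of the set where the diffusion matrix is invertible is almost surely absolutely continuous if $d\le5$, and singular if $d\ge6$. For Volterra equations of index $H\in(0,1)$, the threshold is $dH=1$. No continuity and no uniform ellipticity are assumed. For bounded coefficients we compute the dimension of typical level sets, and in the uniformly elliptic case we prove an $L^p$ bound for the local time. The main tool is a pathwise energy estimate for a smoothing of the occupation measure by Gaussian kernels with random covariances.
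\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 60H15, 60H20, 60J55, 42B25.

\noindent\textbf{Keywords.} Local Time, Stochastic Heat Equation, Volterra Process, Measurable Coefficients.

\tableofcontents

\section{Introduction}

The local time of a random field is the density of its occupation measure. Its existence shows that the range of the field has positive volume, and it provides measures on the level sets with which their size can be studied. We refer to \cite{GH} for a survey.

For a real It\^o process $dX=b\,dt+\sigma\,dW$, the existence question has a complete answer. By the Tanaka--Meyer formula, the time spent in a Lebesgue null set while $\sigma\ne0$ is zero, whatever the predictable integrands $b$ and $\sigma$ are. Many models, however, lead to stochastic convolutions
\begin{equation}\label{eq:u}
u(t,x)=u_0(t,x)+\int_0^t\!\!\int_{\R^n}G(t-s,x-y)\big[b(s,y)\,dy\,ds+\sigma(s,y)\,W(ds,dy)\big],
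\end{equation}
where $u$ takes values in $\R^d$ and $W$ is a white noise. The heat kernel gives a random string, and the kernel $t^{H-1/2}$, with no space variable, gives the Volterra processes used in rough volatility. In general these are not semimartingales, and the Tanaka--Meyer formula does not apply.

\subsection{Scientific context}

We ask whether \eqref{eq:u} has a local time when nothing is known about the regularity of $\sigma$. The available methods are of three kinds.
\begin{itemize}
\item[(i)] Gaussian methods, based on Fourier analysis and local nondeterminism \cite{Berman,Pitt,GH}. They treat constant $\sigma$. The critical dimension is then $1/H$ for fractional Brownian motion and $6$ for the random string \cite{Tal,MT,DMX1}.
\item[(ii)] Malliavin calculus. For heat systems with smooth, uniformly elliptic coefficients, Dalang, Khoshnevisan and Nualart \cite{DKN} proved that points are hit when $d\le5$ and studied the level sets. Under such assumptions, Boufoussi and Nachit \cite{BN} constructed a continuous local time for $t\mapsto u(t,x)$ when $d\le3$.
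\item[(iii)] Freezing of the coefficient over a short time \cite{FP,BC}. Friesen \cite{Friesen} combined this with the stochastic sewing lemma \cite{Le} to obtain local times of Volterra processes. Degenerate $\sigma$ are allowed there, and the gain comes from a H\"older bound on $t\mapsto\sigma_t$ in $L^p(\Omega)$. In the other direction, Dalang, Mueller and Xiao \cite{DMX2} proved that the range of a heat system with Lipschitz $\sigma$ is a null set when $d=6$.
\end{itemize}

All of these need a modulus of continuity for $\sigma$, and there are two obstacles to removing it. First, the law of $u$ at a given point can be singular, even for a scalar diffusion with a continuous, uniformly elliptic coefficient \cite{FK}. One therefore cannot rely on bounds for one-point and two-point densities. Second, the local time need not be continuous, or even square integrable (Remark \ref{rem:opt}).

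Our method replaces each value $u(t,x)$ by a Gaussian law predicted at time $t-r$, and follows the resulting occupation measure as $r$ decreases to zero. The predicted covariance is deliberately too small. This makes the occupation measure solve a heat equation in the variable $-r$, with two errors. The first is measured by a Littlewood--Paley square function of $\sigma\sigma^T$, which is finite almost everywhere for any integrable function. It is absorbed by a weight. The second is a stochastic integral, and it is integrable in $r$ below the critical dimension.

Several ingredients have precedents. Heat flow and entropy are used to treat measurable coefficients in the kinetic Aleksandrov estimate of \cite{LMMNSZ}. A square integral of covariance fluctuations, in logarithmic time, controls the entropy of a martingale in \cite{EMZ}. Gradient estimates obtained by testing a Fokker--Planck equation are found in \cite{BKR}. These works concern laws or solutions of deterministic equations, whereas we estimate the occupation measure of a single realization. The gain from orthogonality in our second error is of the same nature as in \cite{Le}.

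\subsection{Outline and main results}

The article is organized as follows:
\begin{itemize}
\item[(i)] Section \ref{sec:problem} describes the kernels, which have a scaling index $H$ and a space-time dimension $Q$;
\item[(ii)] Section \ref{sec:sub} treats the case $dH<Q$: existence of the local time (Theorem \ref{th:ac}), level sets (Theorem \ref{th:level}) and $L^p$ bounds (Theorem \ref{th:Lp});
\item[(iii)] Section \ref{sec:sing} shows that, for the heat and Volterra kernels, the occupation measure is singular when $dH\ge Q$ (Theorem \ref{th:sing}).
\end{itemize}

The main result is Theorem \ref{th:ac}. Together with Theorem \ref{th:sing}, it decides the existence of local times for both equations in every dimension, under an integrability assumption alone. We know of no earlier result of this kind for \eqref{eq:u} outside the semimartingale case, even when $d=1$ and $\sigma$ is a general predictable field with $1\le\sigma\le2$.

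\section{The local time problem}\label{sec:problem}

\subsection{The mild formulation}

Fix integers $n\ge0$, $d\ge1$ and real numbers $H,\beta,T>0$. We write $z=(t,x)$ and
\[
Q=1+n\beta,\qquad \varpi(x)=(1+|x|)^{-n-1/\beta}.
\]
The kernel vanishes for $t\le0$, and for $t>0$ it has the form
\begin{equation}\label{eq:G}
G(t,x)=t^{H-Q/2}\,\Phi(t^{-\beta}x),\qquad \Phi\in C^1(\R^n),\quad |\Phi|+|\nabla\Phi|\le C\varpi,\quad \int\Phi^2=1.
\end{equation}
When $n=0$, the space $\R^n$ is a point of unit mass and $\Phi=\varpi=\beta=1$. The associated dilations $\delta_r$ and quasi-norm $|z|_\beta$ are defined in Appendix \ref{app:dil}. A \emph{box} is a set $P=[t_0,t_1]\times K$, where $0<t_0<t_1<T$ and $K$ is a compact rectangle.

Let $W$ be an $\R^d$-valued white noise on $[0,T]\times\R^n$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions \cite{Walsh}. Let $u_0$ be $\mathcal F_0\otimes\mathcal B$-measurable. Let $b$ and $\sigma$ be predictable fields with values in $\R^d$ and $\R^{d\times d}$, extended by zero for $t\notin[0,T]$. Our standing assumption is
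\begin{equation}\label{eq:hyp}
\int_0^T\!\!\int_{\R^n}\big(|b|^2+|\sigma|^2\big)(s,y)\,\varpi(y)\,dy\,ds<\infty\qquad\text{almost surely}.
\end{equation}
Matrices carry the Frobenius norm. By \eqref{eq:tail}, formula \eqref{eq:u} defines $u(z)$ for almost every $z$, and we fix a jointly measurable version. We set
\[
a=\sigma\sigma^T,\qquad D=\{z\in(0,T)\times\R^n:\ \det\sigma(z)\neq0\}.
\]

\begin{definition}[Local time]
The occupation measure of a Borel set $F\subset(0,T)\times\R^n$ is the measure $E\mapsto|\{z\in F:u(z)\in E\}|$ on $\R^d$. If it is absolutely continuous, its density $L_F$ is the local time of $u$ on $F$.
\end{definition}

\subsection{Classical models}

We call the following two kernels the \emph{model kernels}. Normalizing constants are absorbed in $b$ and $\sigma$.

\subsubsection{Systems of stochastic heat equations}

The mild form of
\[
\partial_tu=\partial_x^2u+b(t,x,u)+\sigma(t,x,u)\dot W,\qquad x\in\R,
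\]
is \eqref{eq:u} with $n=1$, $\beta=1/2$, $Q=3/2$ and $H=1/4$. Thus $dH<Q$ means $d\le5$, and $dH<1$ means $d\le3$. Every solution with bounded Borel coefficients satisfies \eqref{eq:hyp}. For bounded initial data, $u_0$ is smooth in $\{t>0\}$.

\subsubsection{Fractional Volterra equations}

The process
\[
u(t)=u_0(t)+\int_0^t(t-s)^{H-1/2}\,(b_s\,ds+\sigma_s\,dW_s),\qquad 0<H<1,
\]
corresponds to $n=0$ and $Q=1$.

For both models, $H<\min(1,\beta)$ and
\begin{equation}\label{eq:incr}
\|G(\cdot+h)-G\|_{L^2(\R^{1+n})}\le C|h|_\beta^H .
\end{equation}
If $b$ and $\sigma$ are bounded, Burkholder's inequality and Kolmogorov's criterion give, as usual, a version of $u-u_0$ that is locally H\"older continuous for $|\cdot|_\beta$, of every order $H'<H$.

\subsection{Existing results in the Gaussian case}

For a model kernel, extend $W$ independently to all of $\R^{1+n}$ and put
\begin{equation}\label{eq:Z}
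Z(z)=\int_{\R^{1+n}}\big[G(z-z')-G(-z')\big]\,W(dz').
\end{equation}
This field has a continuous version, and $h\mapsto\rho^{-H}(Z(z+\delta_\rho h)-Z(z))$ has the law of $Z$ for all $z$ and $\rho>0$. Up to a constant factor, $Z$ is fractional Brownian motion in the Volterra case and the stationary pinned string in the heat case. The following result is used only in Section \ref{sec:sing}.

\begin{theorem}[see \cite{Tal,DMX1} and \cite{MT}]\label{th:polar}
If $G$ is a model kernel and $dH=Q$, then $\PP(v\in Z(P))=0$ for every box $P$ and every $v\in\R^d$.
\end{theorem}

\subsection{Regularity of the coefficients}

Stopping $b$ and $\sigma$ when the integral in \eqref{eq:hyp} reaches a level $M$ changes $u$ and $D$ only on an event whose probability tends to zero as $M\to\infty$. In all the proofs we therefore assume that \emph{this integral is bounded by a constant}. Bounded coefficients have this property already.

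\begin{remark}\label{rem:opt}
Under \eqref{eq:hyp} one cannot expect more than integrability of the local time. Take $n=0$, $H=1/2$, $d=1$ and a weak solution of $du=s(u)\,dW$, where $0<s\le1$ and $s^{-2}\in L^1_{\rm loc}$; see \cite[Section 5.5]{KS}. Its occupation density is $s^{-2}$ times the continuous semimartingale local time. For a suitable $s$ it belongs to no $L^p$ with $p>1$. Even for $s\ge1/2$ it may have no continuous version.
\end{remark}

\section{Subcritical dimensions: existence and integrability of local times}\label{sec:sub}

In this section, $G$ is any kernel of the form \eqref{eq:G}. We proceed in three stages:
\begin{itemize}
\item[(i)] Subsection \ref{sec:pred} defines a Gaussian prediction of $u(z)$ and a weight that records its quality;
\item[(ii)] Subsection \ref{sec:ac} bounds the weighted occupation measure in $L^2$ and deduces the existence of local times;
\item[(iii)] Subsections \ref{sec:level} and \ref{sec:Lp} derive quantitative statements from the same bound.
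\end{itemize}

\subsection{Predicted values and covariances}\label{sec:pred}

For $z=(t,x)$ and $r>0$, let $Y_r(z)$ be the right-hand side of \eqref{eq:u} with the time integral restricted to $s\le t-r$. By \eqref{eq:tail}, it is defined for every $z$. As a function of $s=t-r$, it is a continuous semimartingale with drift $B_r\,ds$ and bracket $r^{2H-1}A_r\,ds$, where
\[
B_r(z)=\int G(r,x-y)\,b(t-r,y)\,dy,\qquad
A_r(z)=\int r^{-n\beta}\Phi\big(r^{-\beta}(x-y)\big)^2a(t-r,y)\,dy .
\]
We choose versions that are jointly measurable for the predictable $\sigma$-field in $(s,\omega)$ and the Borel $\sigma$-field in $z$. For every $z$, the functions $|A_r|$ and $|B_r|^2$ are locally integrable in $r>0$.

Fix a smooth function $k$ on $[1,\infty)$ that vanishes on $[2,\infty)$ and satisfies
\begin{equation}\label{eq:k}
\int_1^2k=1,\qquad k(1)=-2H .
\end{equation}
The function $m(\theta)=(\theta k(\theta))'/(2H)-k(\theta)$ then has integral zero. Define
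\[
U_r=\int_1^2k(\theta)A_{\theta r}\,d\theta,\qquad
R_r=\int_1^2m(\theta)A_{\theta r}\,d\theta,\qquad
q_r=|R_r|^2+r^{2-2H}|B_r|^2 .
\]
These quantities depend only on the coefficients up to time $t-r$. Writing $U_r=r^{-1}\int_r^\infty k(s/r)A_s\,ds$, we see that $U_r$ is locally absolutely continuous in $r>0$, with
\[
r\partial_rU_r=-k(1)A_r-\int_1^2(\theta k)'A_{\theta r}\,d\theta .
\]
The choice of $k(1)$ therefore gives
\begin{equation}\label{eq:filter}
A_r-U_r-\frac r{2H}\,\partial_rU_r=R_r .
\end{equation}
The point of this identity is that its right-hand side involves only time averages of $a$. Indeed, with the notation of Appendix \ref{app:dil}, we have $U_r=\chi_r*a$ and $R_r=\psi_r*a$, where
\begin{equation}\label{eq:psi}
(\chi,\psi)(t,x)=\big(k(t),m(t)\big)\,t^{-n\beta}\Phi(t^{-\beta}x)^2\,\1_{[1,2]}(t),\qquad \int\chi=1,\quad\int\psi=0 .
\end{equation}

\begin{lemma}[Regular points]\label{lem:reg}
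For $\PP\otimes dz$-almost every $(\omega,z)$,
\begin{equation}\label{eq:reg}
\lim_{j\to\infty}Y_{2^{-j}}(z)=u(z),\qquad \lim_{r\to0}U_r(z)=a(z),\qquad \int_0^1q_r(z)\,\frac{dr}r<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be a box and $r\le1$. Since $\|G(r,\cdot)\|_{L^1}=Cr^{H+Q/2-1}$, the Cauchy--Schwarz inequality and \eqref{eq:tail} give
\[
\int_P|A_r|\,dz\le C,\qquad \int_P|B_r|^2\,dz\le Cr^{2H+Q-2}.
\]
Hence $\E\int_P|Y_r-u|^2\,dz\le Cr^{2H}$, which yields the first limit. We also get
\[
\int_P\int_0^1r^{1-2H}|B_r|^2\,dr\,dz\le C\int_0^1r^{Q-1}\,dr<\infty .
\]
The assertions on $U_r$ and $R_r$ follow from Lemma \ref{lem:square}(i), applied to each realization of $a$.
\end{proof}

Now fix $\kappa>0$ and $\rho\in(0,1]$. Let $\eta:\R\to[0,1]$ be Lipschitz and nondecreasing, with $\eta=0$ on $(-\infty,2\kappa]$ and $\eta=1$ on $[3\kappa,\infty)$. Put $\alpha=\kappa^{-1}(1+2dH/\kappa)$.

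\begin{definition}[Covariance and weight]
For $0<r\le\rho$, we set
\[
V_r=\frac{r^{2H}}{2H}\,(U_r-\kappa I),\qquad
w_r=\eta\Big(\min_{r\le s\le\rho}\lambda_{\min}(U_s)\Big)\exp\Big(-\alpha\int_r^\rho q_s\,\frac{ds}s\Big),
\]
where $\lambda_{\min}$ is the smallest eigenvalue. We write $w^{\kappa,\rho}=\lim_{r\to0}w_r$.
\end{definition}

For each $z$, the function $r\mapsto w_r\in[0,1]$ is nondecreasing and locally absolutely continuous. By the definition and \eqref{eq:filter}, for almost every $r$,
\begin{equation}\label{eq:wV}
\partial_rw_r\ge\frac\alpha r\,q_rw_r,\qquad
r^{2H-1}A_r-\partial_rV_r=r^{2H-1}(\kappa I+R_r).
\end{equation}
Moreover,
\begin{equation}\label{eq:Vpos}
V_r\ge\frac\kappa{2H}\,r^{2H}I\qquad\text{whenever }w_r>0 .
\end{equation}
Finally, if $z\in D$ satisfies \eqref{eq:reg}, then
\begin{equation}\label{eq:wpos}
w^{\kappa,\rho}(z)>0\qquad\text{when }3\kappa<\lambda_{\min}(a(z))\text{ and }\rho\text{ is small enough}.
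\end{equation}

\begin{definition}[Admissible measure]
Let $0<t_0<t_1<T$ and let $\nu$ be a deterministic finite measure with compact support in $\R^n$. The measure $\pi=\1_{[t_0,t_1]}dt\otimes\nu$ is admissible if \eqref{eq:reg} holds $\PP\otimes\pi$-almost everywhere. We write $|\pi|$ for its mass and set
\[
\Gamma_\pi(r)=\E\int_{t_0}^{t_1}\!\!\int_{\R^n}\Big(\int|G(r,x-y)|\,\nu(dx)\Big)^2|\sigma(t-r,y)|^2\,dy\,dt .
\]
\end{definition}

\subsection{Absolute continuity of the occupation measure}\label{sec:ac}

\begin{theorem}[Existence of local times]\label{th:ac}
Assume \eqref{eq:G} and \eqref{eq:hyp}.
\begin{itemize}
\item[(i)] If $dH<Q$, then almost surely $u$ has a local time on $D$. That is, almost surely,
\[
|\{z\in D:u(z)\in E\}|=0\qquad\text{for all Lebesgue null sets }E\subset\R^d .
\]
\item[(ii)] If $dH<1$, then for almost every $x$, the process $t\mapsto u(t,x)$ almost surely has a local time on $\{t:(t,x)\in D\}$.
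\end{itemize}
\end{theorem}

\begin{proof}
Let $\pi$ be Lebesgue measure on a box $P=[t_0,t_1]\times K$. It is admissible by Lemma \ref{lem:reg}, and \eqref{eq:tail} gives
\begin{equation}\label{eq:Gamma}
\Gamma_\pi(r)\le Cr^{2H+Q-2}.
\end{equation}
We apply Proposition \ref{prop:main} below. The integrand in \eqref{eq:main} is at most $Cr^{(Q-dH)/2-1}$, which is integrable. Almost surely, the image of $w^{\kappa,\rho}\pi$ under $u$ is thus absolutely continuous for all rational $\kappa$ and all small rational $\rho$. On this event, if $|E|=0$, all these weights vanish almost everywhere on $P\cap u^{-1}(E)$. By \eqref{eq:wpos}, the set $P\cap D\cap u^{-1}(E)$ is null. Countably many boxes cover $D$, so (i) follows.

For (ii), let $\pi_x$ be the measure $dt$ on $[t_0,t_1]\times\{x\}$. It is admissible for almost every $x$, by Fubini's theorem. From \eqref{eq:tail} we get $\int_K\Gamma_{\pi_x}(r)\,dx\le Cr^{2H-1}$, and hence
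\[
\int_K\int_0^1r^{-H-dH/2}\,\Gamma_{\pi_x}(r)^{1/2}\,dr\,dx\le C\int_0^1r^{-(1+dH)/2}\,dr<\infty .
\]
The right-hand side of \eqref{eq:main} is therefore finite for almost every $x$, and we conclude as before.
\end{proof}

For a measure $\mu$ on $\R^d$, we denote by $\|\mu\|_2$ the $L^2$ norm of its density, with $\|\mu\|_2=\infty$ if it has no square integrable density.

\begin{proposition}[Weighted energy estimate]\label{prop:main}
Let $\pi$ be admissible, $\kappa>0$ and $0<\rho\le\min(1,t_0/2)$. The image $\mu$ of $w^{\kappa,\rho}\pi$ under $u$ satisfies
\begin{equation}\label{eq:main}
\big(\E\|\mu\|_2^2\big)^{1/2}\le C\rho^{-dH/2}|\pi|+C\int_0^\rho r^{-H-dH/2}\,\Gamma_\pi(r)^{1/2}\,dr,
\end{equation}
where $C$ depends only on $d$, $H$ and $\kappa$.
\end{proposition}

\begin{proof}
When $w_r(z)>0$, let $\gamma_r^z$ be the Gaussian density on $\R^d$ with mean $Y_r(z)$ and covariance $V_r(z)$. Otherwise put $\gamma^z_r=0$. For $F\in\{B,R,q\}$, define the random functions
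\[
\mu_r=\int w_r\gamma_r^z\,\pi(dz),\qquad
\mu_r^F=\int F_rw_r\gamma_r^z\,\pi(dz),\qquad
\zeta_r=\int(\partial_rw_r)\,\gamma_r^z\,\pi(dz).
\]
By \eqref{eq:wV}, for almost every $r$,
\begin{equation}\label{eq:kill}
\zeta_r\ge\frac\alpha r\,\mu_r^q .
\end{equation}

\medskip\noindent\emph{Step 1: an equation for $\mu_r$.}
Fix $\xi\in\R^d$ and $0<\e<\rho$, and put
\[
e_r(z)=\exp\big(i\xi\cdot Y_r(z)-\tfrac12\,\xi\cdot V_r(z)\xi\big).
\]
The Fourier transform of $\mu_r$ is $\hat\mu_r(\xi)=\int w_re_r\,d\pi$. For fixed $z$, the processes $w_r$ and $V_r$ are adapted and absolutely continuous in the time $s=t-r$. It\^o's formula and \eqref{eq:wV} give
\begin{align*}
w_\e e_\e-w_\rho e_\rho
={}&\int_\e^\rho e_r\Big[-\partial_rw_r+w_r\Big(i\xi\cdot B_r-\tfrac12r^{2H-1}\,\xi\cdot(\kappa I+R_r)\xi\Big)\Big]dr\\
&+\int_{t-\rho}^{t-\e}\!\!\int(w_{t-s}e_{t-s})(z)\,G(t-s,x-y)\,i\xi^T\sigma(s,y)\,W(ds,dy).
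\end{align*}
Since $\partial_rw_r=0$ almost everywhere on $\{w_r=0\}$, only the set $\{w_r>0\}$ contributes. On this set, by \eqref{eq:Vpos},
\begin{equation}\label{eq:gauss}
|e_r|\le\exp\Big(-\frac\kappa{4H}\,r^{2H}|\xi|^2\Big).
\end{equation}

We integrate the identity against $\pi$. In the last term we move the integral in $z$ inside the stochastic integral, substitute $t=s+r$, and move the integral in $r$ outside. The stochastic Fubini theorem \cite{Walsh} applies both times, because $|w_re_r|\le1$ and $G(r,x-y)^2\le C_\e\varpi(y)$ for $r\in[\e,\rho]$ and $x$ in the support of $\nu$. The result is $\int_\e^\rho\hat N_r(\xi)\,dr$, where
\[
\hat N_r(\xi)=\int_{t_0-r}^{t_1-r}\!\!\int\Big(\int(w_re_r)(s+r,x)\,G(r,x-y)\,\nu(dx)\Big)\,i\xi^T\sigma(s,y)\,W(ds,dy).
\]
The integrand is predictable, since $(w_re_r)(s+r,x)$ is computed at time $s$. It\^o's isometry and \eqref{eq:gauss} give
\[
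\E|\hat N_r(\xi)|^2\le|\xi|^2\exp\Big(-\frac\kappa{2H}\,r^{2H}|\xi|^2\Big)\,\Gamma_\pi(r).
\]
Take a version of $\hat N$ that is jointly measurable in $(r,\xi,\omega)$. Its inverse Fourier transform satisfies
\begin{equation}\label{eq:N}
\E\|N_r\|_2^2\le Cr^{-(d+2)H}\,\Gamma_\pi(r).
\end{equation}

Both sides of the integrated identity are continuous in $\e$. Almost surely, it therefore holds for almost every $\xi$ and all $\e$. By \eqref{eq:gauss}, \eqref{eq:N} and $\int\partial_rw_r\,dr\le1$, all its terms are integrable over $[\e,\rho]$ with values in $L^2(d\xi)$. Thus $r\mapsto\mu_r$ is almost surely locally absolutely continuous from $(0,\rho]$ to $L^2(\R^d)$, and
\begin{equation}\label{eq:pde}
-\partial_r\mu_r=\frac\kappa2\,r^{2H-1}\Delta\mu_r-\dv\Big(\mu_r^B-\frac12\,r^{2H-1}\dv\mu_r^R\Big)-\zeta_r+N_r .
\end{equation}
We now fix a realization for which this holds.

\medskip\noindent\emph{Step 2: the energy inequality.}
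We smooth once more, with a kernel whose logarithmic gradient is bounded. Put
\[
\ell^2=\frac\kappa{8H}\,r^{2H},\qquad
J_r(v)=(2\ell)^{-d}\exp\Big(-\frac1\ell\sum_{j=1}^d|v_j|\Big),\qquad f_r=J_r*\mu_r\ge0 .
\]
Then $\hat J_r(\xi)=\prod_j(1+\ell^2\xi_j^2)^{-1}$, so that
\begin{equation}\label{eq:J}
|\nabla J_r|=\frac{\sqrt d}{\ell}\,J_r\quad\text{a.e.},\qquad
-\partial_r\log\hat J_r(\xi)\le\frac\kappa4\,r^{2H-1}|\xi|^2 .
\end{equation}
By \eqref{eq:pde}, Plancherel's theorem and the second part of \eqref{eq:J},
\begin{equation}\label{eq:energy}
-\frac12\,\partial_r\|f_r\|_2^2\le-\frac\kappa4\,r^{2H-1}\|\nabla f_r\|_2^2+\int\nabla f_r\cdot X_r-\int f_r\,(J_r*\zeta_r)+\|f_r\|_2\|N_r\|_2,
\end{equation}
where $X_r=J_r*\mu_r^B-\frac12r^{2H-1}\dv(J_r*\mu_r^R)$. The first part of \eqref{eq:J} gives the pointwise bound
\[
|X_r|\le\int\Big(|B_r|+\sqrt{2dH/\kappa}\;r^{H-1}|R_r|\Big)\,w_r\,(J_r*\gamma_r^z)\,\pi(dz).
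\]
The expression in large parentheses is at most $r^{H-1}(\kappa\alpha q_r)^{1/2}$. Hence, by the Cauchy--Schwarz inequality,
\[
|X_r|^2\le\kappa\alpha\,r^{2H-2}\,f_r\,(J_r*\mu_r^q).
\]
Young's inequality now gives
\[
\int\nabla f_r\cdot X_r\le\frac\kappa4\,r^{2H-1}\|\nabla f_r\|_2^2+\frac\alpha r\int f_r\,(J_r*\mu_r^q).
\]
In view of \eqref{eq:kill}, the first three terms on the right of \eqref{eq:energy} have a nonpositive sum. We are left with $-\partial_r\|f_r\|_2^2\le2\|f_r\|_2\|N_r\|_2$. Since $\|f_\rho\|_2\le\|J_\rho\|_2|\pi|$, this yields
\begin{equation}\label{eq:feps}
\|f_\e\|_2\le C\rho^{-dH/2}|\pi|+\int_0^\rho\|N_r\|_2\,dr\qquad(0<\e<\rho).
\end{equation}

\medskip\noindent\emph{Step 3: the limit.}
Let $\e=2^{-j}\to0$. As $\pi$ is admissible, almost surely $Y_\e\to u$ and $V_\e\to0$ at $\pi$-almost every point. By dominated convergence, $\hat f_\e(\xi)\to\hat\mu(\xi)$ for every $\xi$. Fatou's lemma and Plancherel's theorem show that $\|\mu\|_2$ is bounded by the right-hand side of \eqref{eq:feps}. Minkowski's inequality and \eqref{eq:N} then give \eqref{eq:main}.
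\end{proof}

\subsection{Dimension of the level sets}\label{sec:level}

We write $\dim_\beta$ for Hausdorff dimension with diameters measured by $|\cdot|_\beta$.

\begin{theorem}[Typical level sets]\label{th:level}
Assume \eqref{eq:G}, \eqref{eq:hyp} and $dH<Q$. Almost surely, for almost every $z\in D$,
\[
\dim_\beta\{z'\in(0,T)\times\R^n:\ u(z')=u(z)\}\ge Q-dH .
\]
Equality holds for the continuous version of $u$ if $G$ is a model kernel, $b$ and $\sigma$ are bounded, and $u_0$ is locally Lipschitz in $\{t>0\}$.
\end{theorem}

\begin{proof}
Fix a box $P$, and $\kappa,\rho_0$ as in Proposition \ref{prop:main}. Put $w=w^{\kappa,\rho_0}$. For $\rho=2^{-j}\le\rho_0$, cut $P$ along a grid of mesh $\rho$ in time and $\rho^\beta$ in space, and let $\mathcal D_j$ be the family of cells. For $P'\in\mathcal D_j$, let $\mu_{P'}$ be the image of $w\1_{P'}dz$ under $u$, and let $\Gamma_{P'}$ correspond to Lebesgue measure on $P'$. We have
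\[
w\le w^{\kappa,\rho},\qquad \sum_{P'}|P'|^2\le\rho^Q|P|,\qquad \sum_{P'}\Gamma_{P'}\le\Gamma_P .
\]
Apply Proposition \ref{prop:main} to each cell. Minkowski's inequality and \eqref{eq:Gamma} give
\begin{equation}\label{eq:cells}
\E\sum_{P'\in\mathcal D_j}\|\mu_{P'}\|_2^2\le C\,2^{-j(Q-dH)} .
\end{equation}

Since its image under $u$ is absolutely continuous, the measure $w\1_Pdz$ disintegrates as $\int\pi^v\,dv$, where $\pi^v$ is carried by $\{u=v\}$. The density of $\mu_{P'}$ is $v\mapsto\pi^v(P')$. Let $P_j(z)$ be the cell containing $z$, and let $0<s<Q-dH$. By \eqref{eq:cells}, almost surely and for almost every $v$,
\[
\int\sum_j2^{js}\,\pi^v(P_j(z))\,\pi^v(dz)<\infty .
\]
If $\pi^v\ne0$, there are thus a set $F$ with $\pi^v(F)>0$ and a number $N$ such that $\pi^v(P_j(z))\le N2^{-js}$ for all $z\in F$ and all $j$. A set of diameter at most $2^{-j}$ meets a bounded number of cells of $\mathcal D_j$. The mass distribution principle, applied to $\pi^v|_F$, gives $\dim_\beta\{u=v\}\ge s$. This holds at $v=u(z)$ for almost every $z\in P$ with $w(z)>0$. The lower bound now follows from \eqref{eq:wpos}, by taking countably many $s$, $\kappa$, $\rho_0$ and $P$.

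Under the additional assumptions, $u$ is H\"older continuous on $P$ of every order $H'<H$. The number $n_j(v)$ of cells of $\mathcal D_j$ whose image contains $v$ then satisfies $\int n_j(v)\,dv\le C(\omega)2^{j(Q-dH')}$. For almost every $v$, it follows that $n_j(v)\le j^22^{j(Q-dH')}$ for large $j$. Hence $\dim_\beta\{u=v\}\le Q-dH$ for almost every $v$. By Theorem \ref{th:ac}, this applies to $v=u(z)$ for almost every $z\in D$.
\end{proof}

\subsection{Estimates in $L^p(\R^d)$}\label{sec:Lp}

\begin{theorem}[Uniformly elliptic coefficients]\label{th:Lp}
Assume \eqref{eq:G} and $dH<Q$. Suppose that $\lambda I\le a\le\Lambda I$ and $|b|\le\Lambda$ on $[0,T]\times\R^n$, where $0<\lambda\le\Lambda$. There exists $p>1$, depending only on $d$, $G$, $\lambda$ and $\Lambda$, such that for every box $P$,
\[
\E\,\|L_P\|_{L^p(\R^d)}^{p/(p-1)}\le C(d,G,\lambda,\Lambda,T,P).
\]
\end{theorem}

\begin{proof}
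Choose $k$ in \eqref{eq:k} so that its negative part has integral at most $\lambda/(4\Lambda)$. This is possible because $k$ need only be negative close to $1$. Take $\kappa=\lambda/4$ and $\rho=\min(1,t_0/2)$. For $z\in P$ and $r\le\rho$,
\[
U_r\ge\Big(\lambda\int k^+-\Lambda\int k^-\Big)I\ge3\kappa I .
\]
Hence $w^{\kappa,\rho}=e^{-\alpha\mathcal E}$ on $P$, where $\mathcal E=\int_0^\rho q_r\,dr/r$. Since $r^{2-2H}|B_r|^2\le Cr^Q$, Lemma \ref{lem:square}(ii) gives
\[
|\{z\in P:\mathcal E(z)\ge j\}|\le Ce^{-cj},
\]
with deterministic constants and $c$ independent of $P$ and $T$.

Let $L_j$ be the local time on $\{z\in P:j\le\mathcal E(z)<j+1\}$, and let $\mu$ be the image of $w^{\kappa,\rho}\1_Pdz$ under $u$. Then
\[
L_P=\sum_{j\ge0}L_j,\qquad \|L_j\|_1\le Ce^{-cj},\qquad \|L_j\|_2\le e^{\alpha(j+1)}\|\mu\|_2 .
\]
Choose $\theta\in(0,1)$ with $\alpha\theta<c(1-\theta)$, and define $p$ by $1/p=1-\theta/2$. H\"older's inequality gives
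\[
\|L_P\|_p\le\sum_j\|L_j\|_1^{1-\theta}\|L_j\|_2^\theta\le C\|\mu\|_2^\theta .
\]
Since $2/\theta=p/(p-1)$, the claim follows from \eqref{eq:main} and \eqref{eq:Gamma}.
\end{proof}

\section{Critical and supercritical dimensions: singularity of the occupation measure}\label{sec:sing}

\begin{theorem}[Nonexistence of local times]\label{th:sing}
Let $G$ be a model kernel, assume \eqref{eq:hyp}, and let $u_0$ be locally Lipschitz in $\{t>0\}$. If $dH\ge Q$, then almost surely the occupation measure of every box is singular with respect to Lebesgue measure.
\end{theorem}

With $Z$ as in \eqref{eq:Z}, we use the notation
\begin{align*}
Z^{\rho,z}(h)&=\rho^{-H}\big(Z(z+\delta_\rho h)-Z(z)\big),\\
\mathcal R_\rho(z,h)&=\rho^{-H}\big(u(z+\delta_\rho h)-u(z)\big)-\sigma(z)Z^{\rho,z}(h).
\end{align*}

\begin{proof}
For $1\le M\le\infty$, let $\Xi_M=|\{h:|h|_\beta<M,\ |Z(h)|<1\}|$. Define $\Xi_M^{\rho,z}$ in the same way from $Z^{\rho,z}$; it has the law of $\Xi_M$. Since $Z$ is continuous and $Z(0)=0$, we have $\Xi_M>0$ almost surely.

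We claim that $\Xi_\infty=\infty$ almost surely when $dH=Q$. By Theorem \ref{th:polar} and Fubini's theorem, the occupation measure $\mu_Z$ of $Z$ on a box is almost surely singular. By differentiation of measures, $\rho^{-dH}\mu_Z(B(Z(z),\rho^H))\to\infty$ as $\rho\to0$, for almost every $\omega$ and almost every $z$ in the box. This ratio is at most $\Xi_\infty^{\rho,z}$, whose law does not depend on $\rho$ or $z$. The claim follows.

Now let $\mu$ be the occupation measure of $u$ on a box $P'$, and let $P$ be a box in the interior of $P'$. Put
\[
\Theta(z)=\limsup_{\e\to0}\e^{-d}\mu\big(B(u(z),\e)\big),\qquad c(z)=1+|\sigma(z)| .
\]
For finite $M$, $z\in P$ and small $\rho$,
\begin{equation}\label{eq:dens}
\rho^{-Q}\mu\big(B(u(z),c(z)\rho^H)\big)\ge\Xi_M^{\rho,z}-|\{h:|h|_\beta<M,\ |\mathcal R_\rho(z,h)|\ge1\}| .
\end{equation}
By Proposition \ref{prop:tangent} below and dominated convergence, the last term tends to zero in $L^1(\Omega\times P)$. On the set $F_N=\{c^d\Theta<N\}\subset\Omega\times P$, the left-hand side of \eqref{eq:dens} is at most $N\rho^{dH-Q}$ for all small $\rho$. Therefore
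\[
(\PP\otimes dz)(F_N)\le|P|\;\PP(\Xi_M\le N')\qquad\text{for every }N'>\lim_{\rho\to0}N\rho^{dH-Q}.
\]
If $dH>Q$, let $N'\to0$. If $dH=Q$, take $N'=N+1$ and let $M\to\infty$. In both cases $F_N$ is null.

Almost surely, $\Theta$ is thus infinite almost everywhere in $P'$. This means that $\mu$ is carried by the points where its upper density is infinite, and these form a Lebesgue null set. An increasing sequence of boxes $P'$ completes the proof.
\end{proof}

For the heat equation with Lipschitz $\sigma$, local comparisons with the Gaussian field are well known; see for instance \cite{FKM}. We need a version for almost every point.

\begin{proposition}[Tangent field]\label{prop:tangent}
Under the assumptions of Theorem \ref{th:sing}, for every $h$ and every box $P$, $\mathcal R_\rho(\cdot,h)\to0$ in measure on $\Omega\times P$ as $\rho\to0$.
\end{proposition}

\begin{proof}
Let $g=G(\cdot+h)-G$, which belongs to $L^2$ by \eqref{eq:incr}, and put
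\[
g_\rho=\rho^{-H}\big(G(\cdot+\delta_\rho h)-G\big)=\rho^{-Q/2}\,g\circ\delta_{1/\rho}.
\]
The functions $g_\rho^2$ have constant integral and concentrate at the origin. In particular, $g_\rho\to0$ in $L^1_{\rm loc}$. Uniformly in $z'=(s,y)\in[0,T]\times\R^n$, we have
\begin{equation}\label{eq:grho}
\int_P|g_\rho(z-z')|^2\,dz\le C\varpi(y),\qquad \int_P|g_\rho(z-z')|\,dz\le o(1)\,\varpi(y).
\end{equation}
When $y$ is within distance $2$ of $K$, this follows from what was just said. The other case occurs only for the heat kernel. There the mean value theorem gives $|g_\rho(z-z')|\le C\rho^{-H}|\delta_\rho h|\,\varpi(y)$, and $\rho^{-H}|\delta_\rho h|\to0$ because $H<\min(1,\beta)$.

The last limit holds for both models and shows that the contribution of $u_0$ to $\mathcal R_\rho$ tends to zero. The contribution of $b$ tends to zero in $L^1(P)$, by the second part of \eqref{eq:grho}. What remains is
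\[
T_\rho\sigma(z)=\int g_\rho(z-z')\,\sigma(z')\,W(dz')-\sigma(z)\int g_\rho(z-z')\,W(dz').
\]
This is linear in $\sigma$. By It\^o's isometry, \eqref{eq:grho} and the Cauchy--Schwarz inequality,
\[
\E\int_P|T_\rho\sigma|\,dz\le C\Big(\E\iint|\sigma|^2\varpi\Big)^{1/2}
\]
for all small $\rho$. By density, it is enough to treat $\sigma=\Sigma\1_F$, where $F$ is the product of an interval $(s_1,s_2]$ and a rectangle, and $\Sigma$ is a bounded $\mathcal F_{s_1}$-measurable matrix. In that case
\[
T_\rho\sigma(z)=\Sigma\int g_\rho(z-z')\big(\1_F(z')-\1_F(z)\big)\,W(dz').
\]
This is bounded in $L^2(\Omega)$, and it tends to zero in $L^2(\Omega)$ for every $z\notin\partial F$. Dominated convergence concludes the proof.
\end{proof}

\section{Concluding remarks}

For stochastic heat and fractional Volterra equations, the dimensions in which a local time exists are the same for all square integrable, invertible diffusion coefficients as for constant ones. The results hold for any solution, so they require no uniqueness theory. They concern almost every level and, in Theorem \ref{th:ac}(ii), almost every position $x$. We do not obtain statements at a prescribed level or position, such as those known for smooth coefficients \cite{DKN,BN}. The best exponent in Theorem \ref{th:Lp} is not determined here. Spatially correlated noise would need a further argument, because the bracket of $Y_r$ is then no longer linear in $\sigma\sigma^T$.

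\appendix
\section{Notation and tools}

\subsection{Dilations and weights}\label{app:dil}

For $z=(t,x)$ and $r>0$, we set
\[
\delta_rz=(rt,r^\beta x),\qquad |z|_\beta=\max(|t|,|x|^{1/\beta}),\qquad \psi_r=r^{-Q}\,\psi\circ\delta_{1/r},
\]
and likewise for $\chi_r$. A ball of radius $r$ for $|\cdot|_\beta$ has volume $Cr^Q$, so $\R^{1+n}$ is a space of homogeneous type.

If $K$ is bounded and $0<r\le T+2$, then for all $y\in\R^n$,
\begin{equation}\label{eq:tail}
\sup_{x\in K}\varpi\big(r^{-\beta}(x-y)\big)\le C\varpi(y),\qquad
\int_Kr^{-n\beta}\varpi\big(r^{-\beta}(x-y)\big)\,dx\le C\varpi(y).
\end{equation}
The first bound follows from $1+|y|\le C(1+r^{-\beta}|x-y|)$. For the second, use the integrability of $\varpi$ when $y$ is within distance $1$ of $K$. Otherwise the integrand is at most $r|x-y|^{-n-1/\beta}\le C\varpi(y)$.

\subsection{Square functions}

The next lemma belongs to classical Littlewood--Paley theory \cite{BCP,Stein}. We check it for our kernel $\psi$, which may jump at $t=1$.

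\begin{lemma}[Square function]\label{lem:square}
Let $\chi$ and $\psi$ be given by \eqref{eq:psi}. For a matrix-valued function $a$ on $\R^{1+n}$, put $S(z)=\int_0^1|\psi_r*a(z)|^2\,dr/r$.
\begin{itemize}
\item[(i)] If $\iint|a|\varpi<\infty$, then $S<\infty$ and $\lim_{r\to0}\chi_r*a=a$ almost everywhere.
\item[(ii)] If $|a|\le\Lambda'$, then $|\{z\in P:S(z)\ge j\}|\le Ce^{-cj}$ for every box $P$ and $j\ge0$. Here $c>0$ depends only on $d$, $\beta$, $\psi$ and $\Lambda'$, and $C$ depends also on $P$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the function $\psi$ has bounded variation and a finite first moment. With $\gamma=\frac12\min(1,\beta)$, we have
\begin{equation}\label{eq:psib}
|\psi(z)|+|\chi(z)|\le C(1+|z|_\beta)^{-2Q},\qquad
\|\psi_r(\cdot-h)-\psi_r\|_{L^1}\le C(|h|_\beta/r)^\gamma .
\end{equation}
Since $\int\psi=0$, we also have $|\hat\psi(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. Plancherel's theorem gives
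\begin{equation}\label{eq:LP}
\int_0^\infty\|\psi_r*a\|_{L^2}^2\,\frac{dr}r\le C\|a\|_{L^2}^2 .
\end{equation}

(i) Let $C_0$ be a large constant and $\varrho\ge C_0|h|_\beta$. On the shell $\varrho\le|z|_\beta<2\varrho$, the first part of \eqref{eq:psib} gives
\[
|\psi_r(z-h)-\psi_r(z)|\le C\varrho^{-Q}\min(r/\varrho,\varrho/r)^Q .
\]
We multiply this by the $L^1$ bound in \eqref{eq:psib}, integrate against $dr/r$, and use the Cauchy--Schwarz inequality in $z$. Since $\gamma<Q$, we obtain
\[
\int_{\varrho\le|z|_\beta<2\varrho}\Big(\int_0^\infty|\psi_r(z-h)-\psi_r(z)|^2\,\frac{dr}r\Big)^{1/2}dz\le C(|h|_\beta/\varrho)^{\gamma/2}.
\]
Summing over dyadic shells gives H\"ormander's condition for the kernel $(\psi_r)_{r>0}$ with values in $L^2(dr/r)$. By the Calder\'on--Zygmund theorem \cite[Chapter I]{Stein}, an $L^2$-bounded convolution operator with such a kernel is of weak type $(1,1)$. Hence $S<\infty$ almost everywhere if $a\in L^1$. In that case $\chi_r*a\to a$ at every Lebesgue point, by \eqref{eq:psib}.

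In general, fix a compact set $K\subset\R^n$. The restriction of $a$ to the points $(s,y)$ with $y$ within distance $1$ of $K$ is integrable. For the other points, and for $x\in K$, both $|\psi_r|$ and $|\chi_r|$ at $(t-s,x-y)$ are at most $Cr^Q\varpi(y)$. The rest of $a$ thus contributes $O(r^Q)$ to both convolutions, which proves (i).

(ii) Let $B$ be a ball of radius $\varrho$, and let $B^*$ be the concentric ball of radius $C_0\varrho$. We apply \eqref{eq:LP} to $a\1_{B^*}$. The rest of $a$ contributes at most $C(r/\varrho)^Q$ to $\psi_r*a$ on $B$. Hence
\[
\int_B\int_0^\varrho|\psi_r*a|^2\,\frac{dr}r\,dz\le C|B| .
\]
For $r>\varrho$, the oscillation of $|\psi_r*a|^2$ on $B$ is at most $C(\varrho/r)^\gamma$, by \eqref{eq:psib}. This is integrable against $dr/r$ on $(\varrho,\infty)$. Thus $S$ has bounded mean oscillation, and its mean on every ball of radius at least $1$ is bounded. The John--Nirenberg inequality on spaces of homogeneous type \cite{CW} gives (ii).
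\end{proof}

\end{document}
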